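\documentclass[letterpaper,twocolumn,amsmath,amssymb,pre,aps,10pt]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Flat-histogram update factors must shrink with system size on the 2D Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a size-dependent lower bound on the error of flat-histogram methods
applied to the 2D Ising model with $N$ spins and single-spin flips. Consider a
run of $t\ge N$ moves whose update factor stays above $\gamma$, with
$\gamma N\ge C\ln^2t$. Once the walker has descended to the lowest energies,
its logarithmic weights are wrong by at least $c\gamma N\ln(\gamma N/\ln^2t)$
with high probability. This holds for any nonincreasing schedule and any
stopping rule. Pommerenck and Roundy found that Wang-Landau (WL) followed by a
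production run is robust if the final update factor $\gamma_{\min}$ is small
enough. Our bound shows that this method can succeed in polynomial time only if
$\gamma_{\min}=O(\ln^2N/N)$. For fixed $\gamma_{\min}$ and large $N$, either the
WL stage takes stretched-exponential time or the production run needs more moves
than there are spin configurations. We also show that stochastic approximation
Monte Carlo (SAMC) needs at least $cN^3/\ln^3N$ moves for every choice of its
parameter $t_0$. For free spins in continuous time we find that the mean
stationary error is $\frac12\gamma N\ln[N(1+\gamma N)]+O(\gamma N)$, with a
threshold for accuracy at $\gamma\sim1/(N\ln N)$.
\end{abstract}

\maketitle

\section{Introduction}
Flat-histogram Monte Carlo methods estimate the density of states of a system,
and with it the thermodynamics at every temperature, from a random walk in
energy. In the multicanonical method of Berg and Neuhaus~\cite{berg}, the walk
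is driven by fixed weights that must be found beforehand. Wang and Landau (WL)
proposed learning the weights during the walk~\cite{wl}. After each move, the
logarithmic weight of the current energy is raised by an update factor $\gamma$,
which is reduced in stages.

Belardinelli and Pereyra found that the staged reduction makes the error
saturate, and replaced its later stages by a $1/t$ decay~\cite{bp}. Liang
\emph{et al.} introduced stochastic approximation Monte Carlo (SAMC) and proved
that it converges~\cite{liang}. Fort \emph{et al.} proved convergence and a
central limit theorem for WL with deterministic update factors~\cite{fort}, and
Jacob and Ryder studied when the flatness criterion is met in finite
time~\cite{jacob}. These theorems concern a fixed system. They do not say how
$\gamma$ should depend on its size.

Zhou and Bhatt derived a statistical error of order $\sqrt\gamma$ by assuming
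that successive samples are independent, and observed that correlations add a
systematic error~\cite{zhou}. Morozov and Lin solved a two-level system and
found that the accuracy depends on the density of states as well as on
$\gamma$~\cite{morozov}. The slow motion of the walker at low energies is also
well known, and motivates $N$-fold way updates~\cite{schulz} and optimized
ensembles~\cite{trebst}.

Pommerenck and Roundy compared five flat-histogram methods numerically on the 2D
Ising model~\cite{source}. They concluded that WL followed by a fixed-weight
production run converges robustly, and faster than SAMC, provided that the final
update factor $\gamma_{\min}$ is adequately small. The value $10^{-4}$ worked on
a $32\times32$ lattice. On a $128\times128$ lattice it left three of eight runs
stuck at low energies, whereas $10^{-6}$ worked every time. How small
$\gamma_{\min}$ must be in general was left open.

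T\'oth and Vet\H{o} analyzed a continuous-time walk on a line that is repelled
by its own occupation times, and found that the differences of these times have
a product stationary law~\cite{tv}. Jourdain, Leli\`evre and Zitt used this
structure to study metadynamics~\cite{jlz}. It relies on the collective variable
being Markovian when the weights are fixed, which the energy of the Ising model
is not.

In this work, we prove that the error in the weights grows at least linearly in
$\gamma N$, where $N$ is the number of spins, once $\gamma N$ exceeds a squared
logarithm of the run length. The proof treats the discrete-time algorithm as it
is actually run, with no assumption of independence or local equilibrium. We
deduce lower bounds on the cost of WL followed by a production run and of SAMC.
We then adapt the product law of Refs.~\cite{tv,jlz} to Metropolis rates and
compute the error for free spins. To our knowledge, these are the first rigorous
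bounds showing that the final update factor must vanish with the size of the
Ising lattice.

\section{Ising Model}
We consider $N=L^2$ spins on a periodic square lattice, with $L\ge4$ even and
\begin{equation}
\mathcal H=-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j,\qquad J>0 .
\end{equation}
The number of unsatisfied bonds is even. We write it as $2k$ and call $k$ the
\emph{level}, so that $E=-2JN+4Jk$. Let $g(k)$ be the number of configurations
at level $k$, and let $S(k)=\ln g(k)$. Weights and entropies are defined only
for nonempty levels. A proposed move flips one uniformly chosen spin.

We use three properties, which hold with $r=2$, $\kappa=4$ and $k_0=2$.
\begin{enumerate}
\item[(P1)] The proposal is symmetric and changes the level by at most $r$.
\item[(P2)] From any configuration at a level $k\le\sqrt N$, the proposal raises
the level by exactly $r$ with probability at least $1-p_k$, where
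$p_k=\kappa(k+1)/N$.
\item[(P3)] The \emph{base levels} $k_0,\dots,k_0+r-1$ are nonempty, and
$S(k)\le\kappa(k+1)\ln N$ for all $k$.
\end{enumerate}
For (P2), at most $4k$ sites touch an unsatisfied bond, and a flip at any other
site breaks four bonds. For (P3), one reversed spin has level 2, a reversed pair
of neighbors has level 3, and $g(k)\le2(2N)^{2k}$. Together, (P2) and (P3) imply
that all levels from $k_0$ to $\sqrt N$ are nonempty when $N$ is large. The run
may reject moves above any upper limit $k_{\max}\ge\sqrt N+r$. In particular it
may be restricted to $E\le0$.

The same properties hold in other settings. If the Ising energies are grouped
into bins of width $8J$, the bin index $\lfloor k/2\rfloor$ satisfies them with
$r=1$, $\kappa=8$ and $k_0=0$. On a large $d$-dimensional torus they hold with
$r=d$. There, isolated spins and isolated pairs add $d$ and $2d-1$ to the level,
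and these numbers are coprime, which provides the base levels.

\section{Flat-histogram methods}
Let $k_t$ be the level of the walker after $t$ moves, and let $\theta_t(k)$ be
the logarithm of the weight of level $k$. Move $t$, for $t=0,1,\dots$, accepts a
proposal to level $k'$ with probability
\begin{equation}
\min\left[1,e^{\theta_t(k_t)-\theta_t(k')}\right].
\end{equation}
Whether or not it is accepted, the weights are then updated by
\begin{equation}
\theta_{t+1}(k)=\theta_t(k)+\gamma_t\mathbf 1\{k=k_{t+1}\}.
\end{equation}
The aim is for $\theta_t$ to approach $S$ up to an additive constant. We allow
any schedule $1\ge\gamma_0\ge\gamma_1\ge\dots>0$, which may depend on the
history of the run.

The WL method starts from $\theta_0=0$ and keeps $\gamma_t$ constant until the
histogram of the current stage is flat enough. It then lowers $\gamma_t$ and
begins a new stage. We assume only that a stage cannot end before it has visited
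every nonempty level in the range. We write $\gamma_{\min}$ for the smallest
update factor used.

A production run freezes the final WL weights $\theta$ and collects a new
histogram $H$. Its estimate of the entropy, up to a constant, is
\begin{equation}\label{eq:prod}
\widehat S(k)=\theta(k)+\ln H(k).
\end{equation}

The SAMC method starts from $\theta_0=0$ and uses $\gamma_t=t_0/\max(t_0,t)$,
where $t_0\ge1$ is chosen by the user. Its estimate of the entropy is
$\theta_t$. Subtracting a common constant from all weights, as some
implementations do, changes nothing below.

\section{Results}
Throughout, we write
\begin{equation}
\Lambda=\gamma N .
\end{equation}
The mechanism behind our results is that only about $k$ of the $N$ possible
flips can lower the energy at level $k$. No choice of weights shortens the wait
for such a flip. The walker therefore adds about $\Lambda/k$ to the weight of
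level $k$ before it steps down, and these amounts sum to $\Lambda$ times a
logarithm. The main work is to show that the later motion of the walker does not
undo this.

\subsection{The $L\times L$ Ising model}
We say that the walker has made a \emph{descent} if it has been at a level
$\ge\sqrt\Lambda$ and later at a level $<k_0+r$.

\begin{theorem}\label{thm:main}
Assume (P1)--(P3). There are constants $c,C>0$, depending only on $r$, $\kappa$
and $k_0$, with the following property. Let $t_*\ge N\ge3$ and $0<\gamma\le1$
satisfy $\Lambda\ge C\ln^2t_*$. Suppose that $0\le\theta_0\le t_*$, and that
$\theta_0(k)\le\theta_0(k+r)$ for $k_0\le k\le\sqrt N$.

Then the following holds with probability at least $1-1/t_*$. At every time
$t\le t_*$ such that $\gamma_{t-1}\ge\gamma$ and a descent has been made, there
are a base level $j$ and a level $k\le\sqrt\Lambda$ with
\begin{equation}\label{eq:main}
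\theta_t(k)-\theta_t(j)\ge S(k)+B_*,
\end{equation}
where
\begin{equation}
B_*=c\,\Lambda\ln\frac{\Lambda}{\ln^2t_*}.
\end{equation}
\end{theorem}

Since $S(j)\ge0$, the weights overestimate $S(k)-S(j)$ by at least $B_*$. The
statement holds at all times simultaneously, so no stopping rule can avoid it.
It also applies to an Ising run started from the exact entropy $\theta_0=S$.
Indeed, counting flips between levels $k$ and $k+2$ gives
$(N-4k)g(k)\le4(k+2)g(k+2)$, so $S(k)\le S(k+2)$ for $k\le\sqrt N$ and $N$
large.

We first give the consequences for the Ising model.

\begin{corollary}[Production runs]\label{cor:prod}
Run at least two stages of WL. Let $\Lambda=\gamma_{\min}N\ge C\ln^2t_*$ with
$t_*\ge N$. With probability at least $1-1/t_*$, either WL takes more than $t_*$
moves, or there are levels $j\in\{2,3\}$ and $k\le\sqrt\Lambda$ with the
following properties.
\begin{enumerate}
\item[(i)] From any configuration at level $j$, the production run reaches level
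$k$ within $t$ moves with probability at most $te^{-B_*}$.
\item[(ii)] A production run of $t$ moves either misses one of the levels $j$
and $k$, or overestimates $S(k)-S(j)$ by at least $B_*-\ln t$.
\end{enumerate}
With bins of width $8J$ the same holds for bins, with $j$ the ground state. In
that case (i) also bounds the probability of reaching any bin above $k$.
\end{corollary}

\begin{proof}
The first stage visits a level $\ge\sqrt\Lambda$ and the second visits the
lowest levels, so Eq.~\eqref{eq:main} applies to the frozen weights. The
production kernel $P$ is reversible with respect to $e^{-\theta}$. For $\sigma$
at level $j$ and any $u\ge1$, summing over $\sigma'$ at level $k$ gives
\begin{align}
\sum_{\sigma'}P^u(\sigma,\sigma')
&=e^{\theta(j)-\theta(k)}\sum_{\sigma'}P^u(\sigma',\sigma)\nonumber\\
&\le g(k)e^{\theta(j)-\theta(k)}\le e^{-B_*}.
\end{align}
Summing over $u\le t$ proves (i). If both levels are visited, then
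$\ln H(k)-\ln H(j)\ge-\ln t$, and (ii) follows from Eq.~\eqref{eq:prod}. With
the wider bins $r=1$ and $k_0=0$, so the walker cannot jump over bin $k$.
\end{proof}

Two choices of $t_*$ are useful. If $\Lambda\ge C\ln^2N$, we may take
$t_*=e^{\sqrt{\Lambda/C}}$. After enlarging $C$ if necessary, we then have
$B_*>\ln t_*+1$. With high probability, the two stages together therefore need
more than
\begin{equation}
\exp\sqrt{\gamma_{\min}N/C}
\end{equation}
moves to obtain all entropy differences to within 1. In particular, a polynomial
running time requires
\begin{equation}\label{eq:necessary}
\gamma_{\min}=O\!\left(\frac{\ln^2N}{N}\right).
\end{equation}

Next, fix $\gamma_{\min}$, let $N$ be large, and take $t_*=e^{\Lambda^{1/4}}$.
Then $B_*=\frac c2\Lambda\ln\Lambda$, which is of order $N\ln N$. With high
probability, unless WL itself takes more than $t_*$ moves, the production run
needs at least $N^{c'N}$ moves for some $c'>0$. This is more than the $2^N$
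configurations of the system.

\begin{corollary}[SAMC]\label{cor:samc}
Run SAMC on a range that includes all $E\le0$, starting at any level
$\ge\sqrt N$. There is a constant $c_1>0$ such that the following holds for all
large $N$ and every $t_0\ge1$. With probability at least $1-N^{-3}$, at each
time $t\le c_1N^3/\ln^3N$ some entropy difference is wrong by more than 1.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $t_*=N^3$ and $\gamma=9C\ln^2N/N$. Suppose
that all differences are within 1 at a time $t\le t_*$. Since
$S(2)-S(0)=\ln N$, level 2 has been visited, so a descent has been made. As
$B_*>1$, the theorem forces $\gamma_{t-1}<\gamma$, and hence $t>t_0/\gamma$.

We bound $t_0$ by the total weight that must be deposited, as in
Ref.~\cite{sad}. Reversing $i$ spins on one sublattice shows that
$g(2i)\ge\binom{N/2}{i}\ge2^{N/8}$ for $N/8\le i\le N/4$. Since
$\theta_t(0)\ge0$, accuracy requires $\sum_k\theta_t(k)\ge c_2N^2$ for a
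constant $c_2>0$. But
\begin{equation}
\sum_k\theta_t(k)=\sum_{u<t}\gamma_u\le1+t_0(1+\ln t).
\end{equation}
Thus $t_0$ is at least of order $N^2/\ln N$, and $t>t_0/\gamma$ is at least of
order $N^3/\ln^3N$.
\end{proof}

The deposited weight alone gives only a bound of order $N^2$.
Corollary~\ref{cor:samc} gains a factor of $N/\ln^3N$, because a $t_0$ that is
large enough to learn the entropy keeps $\gamma_t$ above $\ln^2N/N$ for a long
time.

\subsection{Proof of Theorem~\ref{thm:main}}
Replacing $\gamma_t$ by $\max(\gamma_t,\gamma)$ does not change the run up to
the times in question, so we assume that $\gamma_t\ge\gamma$ always. Until time
$t_*$ all weights lie in $[0,2t_*]$. We set
\begin{gather}
\ell=\ln t_*,\qquad \lambda=3\ell+1,\qquad \delta=\frac1{8e^2\kappa r^2},\nonumber\\
K=\left\lfloor\sqrt{\frac{\Lambda}{320e\kappa}}\right\rfloor,\qquad
I_0=\lceil(3r+3+k_0)\ell\rceil,\nonumber\\
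n=\left\lfloor\log_2\frac{K}{rI_0}\right\rfloor,\qquad
B=\frac{n\delta\Lambda}{r+2}.
\end{gather}
Note that $N\ge\Lambda\ge C\ell^2$ and $K\ell\le\Lambda/\sqrt C$. For $C$ large
enough we therefore have
\begin{gather}
n\ge\tfrac14\log_2(\Lambda/\ell^2)\ge1,\qquad
r+1\le K\le\min(\sqrt\Lambda-r,\,\delta N),\nonumber\\
\kappa(K+r+2)\lambda\le B/8,\label{eq:room}
\end{gather}
and $p_k<1$ for $k\le K+r$.

\subsubsection{Marked moves}
We call $y_t=\theta_t(k_t)$ the \emph{height} of the walker, and
$(k_t,\lfloor y_t/\gamma\rfloor)$ its \emph{cell}. The heights at two visits to
the same level differ by at least $\gamma$, so no cell is occupied twice.

Before the run, mark each cell $(k,m)$ with $0\le k\le K+r$ and $m\in\mathbb Z$
independently with probability $p_k$. By (P2), the proposal from a configuration
at such a level is a mixture $(1-p_k)Q^{\uparrow}+p_kQ^*$ of two probability
distributions, where $Q^\uparrow$ always raises the level by $r$. We draw from
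$Q^*$ if the current cell is marked and call the move \emph{marked}. Otherwise
we draw from $Q^\uparrow$ and call the move \emph{plain}.

The current cell is determined by the past, and its mark has not been consulted
before. This construction therefore reproduces the law of the algorithm exactly.
Every downward move from a level $\le K+r$ is marked.

We divide the levels into \emph{groups} $G_i=\{ri,\dots,ri+r-1\}$. For each of
the $n$ values $I=I_0,2I_0,\dots,2^{n-1}I_0$, the groups with $I\le i<2I$ form
a \emph{block}. The blocks are disjoint and lie in $[k_0+r,K)$.

\begin{lemma}\label{lem:good}
With probability at least $1-1/t_*$, all of the following hold.
\begin{enumerate}
\item[(a)] Every move completed by time $t_*$ satisfies $y_{t+1}\le y_t+\lambda$.
\item[(b)] For every $h\in[0,2t_*]$, at most $B/8$ marked cells contain a height
in $[h-3B,h+B]$.
\item[(c)] Take any block $I$ and any numbers $z_k\in[0,2t_*]$ indexed by its
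levels. If each of its groups has a level $k$ whose cell
$(k,\lfloor z_k/\gamma\rfloor)$ is marked, then
\begin{equation}\label{eq:var}
\sum_{k=rI}^{2rI-r-1}|z_{k+r}-z_k|\ge\delta\Lambda .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each statement fails with probability at most $t_*^{-2}$. Since
$\gamma\ge1/N$, the heights in $[0,2t_*]$ have at most $W=3t_*^2$ different
cell indices.

(a) A violation requires accepting a move to a level whose weight exceeds $y_t$
by more than $3\ell$. This has probability at most $t_*^{-3}$ at each move.

(b) At each level, the cells in question lie among at most $5B/\gamma$
consecutive cells that are determined by $\lfloor h/\gamma\rfloor$. The number
of marks among them is a sum of independent indicators with mean
\begin{equation}
\mu\le\frac{5B}{\gamma}\,\frac{\kappa(K+r+1)^2}{N}
\le\frac{20\kappa BK^2}{\Lambda}\le\frac{B}{16e}.
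\end{equation}
The Chernoff bound $\Pr(X\ge x)\le(e\mu/x)^x$ shows that it exceeds $B/8$ with
probability at most $2^{-B/8}$. By Eq.~\eqref{eq:room}, $B/8\ge12\ell$, so
$W2^{-B/8}\le t_*^{-2}$.

(c) We count paths, as in first-passage percolation. Suppose that
Eq.~\eqref{eq:var} fails, and select one marked level in each group. There are
$r^I$ possible selections. Within each residue class modulo $r$, list the
selected levels in increasing order. The first cells of these lists have at most
$W^r$ possibilities.

The remaining cells are fixed by at most $I$ differences between successive cell
indices. The absolute values of these differences sum to at most
$A=\lfloor\delta N\rfloor+I$. Since $2I\le K\le\delta N$, the number of
possibilities for them is at most
\begin{equation}
2^I\binom{A+I}{I}\le\left(\frac{4e\delta N}{I}\right)^{I}.
\end{equation}
Each resulting set consists of $I$ distinct cells, which are all marked with
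probability at most $(2\kappa rI/N)^I$. The failure probability for the block is
thus at most
\begin{equation}
W^r(8e\kappa r^2\delta)^I=W^re^{-I}.
\end{equation}
The sum over blocks is at most $2W^re^{-I_0}\le t_*^{-2}$.
\end{proof}

The rest of the argument is deterministic, and assumes (a)--(c).

\subsubsection{The weights are almost increasing}
Statement (c) will give the weights a large total variation. The next lemma
prevents this variation from cancelling.

\begin{lemma}\label{lem:mono}
Let $s\le t_*$, and let $h$ be the smallest of the weights $\theta_s(j)$ of the
base levels. If $\theta_s(k)\le h+B$ for all $k\le K+r$, then
\begin{equation}\label{eq:mono}
\sum_{k=k_0}^{K-r}\big[\theta_s(k)-\theta_s(k+r)\big]_+\le B/2 .
\end{equation}
\end{lemma}

\begin{proof}
We consider only the moves $0,\dots,s-1$. Weights never decrease, so all marked
moves have height at most $h+B$. Let $M_k$ count the marked moves from level $k$
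at height at least $h-3B$. Each uses a different cell, so (b) gives
\begin{equation}\label{eq:M}
\sum_{k\le K+r}M_k\le B/8 .
\end{equation}

\emph{Step 1. For each $k\le K$, at most $B/4$ plain moves from level $k$ are
accepted at height at least $h-2B$.}

Call a maximal sequence of consecutive plain moves an \emph{ascent}. The level
never decreases during an ascent, so each ascent contains at most one accepted
move from level $k$. Consider an ascent that begins at time $t_1$ and makes such
a move at time $t_2$, with $y_{t_2}\ge h-2B$. For $j\le k$ define
\begin{equation}
h_j=h-2B-(k-j)\lambda .
\end{equation}
Call a time $t\in[t_1,t_2]$ \emph{high} if $y_t\ge h_{k_t}$. The time $t_2$ is
high. At most one ascent has $t_1=0$, and for the others there are two cases.

Suppose that $t_1$ is high. Move $t_1-1$ starts from a level $\le K+r$ and is
not plain, so it is marked. By (a) and Eq.~\eqref{eq:room}, its height is at
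least $h-2B-(K+1)\lambda\ge h-3B$. By Eq.~\eqref{eq:M}, there are at most $B/8$
such ascents.

Otherwise there is a time $t\in[t_1,t_2)$ that is not high, while $t+1$ is high.
Put $j=k_t$. If move $t$ were accepted, (a) would give
$y_t\ge h_{j+r}-\lambda\ge h_j$, which is false. So it is rejected, and
$\theta_t(j)<h_j\le\theta_{t+1}(j)$. This can happen only once for each
$j\le k$, so there are at most $K+1$ such ascents.

The total is at most $B/8+K+2\le B/4$.

\emph{Step 2. If $k_0\le k\le K-r$ and $\theta_s(k)\ge h-B$, then
$\theta_s(k)-\theta_s(k+r)\le M_k+2$.}

Put $u_t=\theta_t(k)-\theta_t(k+r)$. We have $u_0\le0$, and we may assume that
$u_s>0$. Let $t'<s$ be the last time with $u_{t'}\le0$, and let $\mathcal T$ be
the set of times $t\in(t',s]$ with $k_t=k$. Then $t'+1\in\mathcal T$. Since
$u_t>0$ on $\mathcal T$, every plain move made at a time in $\mathcal T$ is
accepted.

We claim that $y_{t'+1}\ge h-2B$. If not, the weight of level $k$ crosses the
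interval $[h-2B,h-B)$ in steps of size at most 1. At least $B-1$ moves are then
made at times in $\mathcal T$ with heights in this interval. At most $B/8$ of
them are marked, by Eq.~\eqref{eq:M}, and at most $B/4$ are plain, by Step 1.
This is a contradiction.

Hence at most $M_k$ marked moves are made at times in $\mathcal T$. Let
$\mathcal T'$ be the set of times $t<s$ in $\mathcal T$ at which the move is
plain. Each $t\in\mathcal T$ corresponds to an increase $\gamma_{t-1}$ of
$\theta(k)$, and each $t\in\mathcal T'$ to an increase $\gamma_t$ of
$\theta(k+r)$. Therefore
\begin{align}
u_s&\le\sum_{t\in\mathcal T}\gamma_{t-1}-\sum_{t\in\mathcal T'}\gamma_t\nonumber\\
&\le M_k+1+\sum_{t\in\mathcal T'}(\gamma_{t-1}-\gamma_t)\le M_k+2,
\end{align}
where the last step uses that the schedule is nonincreasing and bounded by 1.

\emph{Step 3.} Each base level has $\theta_s\ge h$. Apply Step 2 repeatedly,
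moving upward through its residue class modulo $r$. The accumulated decrease
never exceeds
\begin{equation}
\sum_{k=k_0}^{K-r}(M_k+2)\le B/8+2K\le B/2 .
\end{equation}
The hypothesis $\theta_s(k)\ge h-B$ therefore remains valid at every stage, and
the same sum bounds the left side of Eq.~\eqref{eq:mono}.
\end{proof}

\subsubsection{The last descent}
Suppose that a descent has been made by time $t\le t_*$. Let $s\le t$ be the
last time at which the level is below $k_0+r$. The walker was at a level
$\ge K$ at some time before $s$.

Take any group $G_i$ in one of the blocks, and let $t_i<s$ be the last time
before $s$ at which the level is at least $ri$. Move $t_i$ goes downward, so it
is marked, and (P1) shows that $k_{t_i}\in G_i$. This level is not visited again
by time $s$, so $\theta_s(k_{t_i})=y_{t_i}$. Statement (c) thus applies to
$z_k=\theta_s(k)$ in each of the $n$ blocks, and gives
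\begin{equation}\label{eq:V}
V\equiv\sum_{k=k_0}^{K-r}|\theta_s(k+r)-\theta_s(k)|\ge n\delta\Lambda=(r+2)B .
\end{equation}

Let $j$ be a base level of smallest weight $h=\theta_s(j)$. Suppose that
$\theta_s(k)\le h+B$ for all $k\le K+r$. Without the absolute values, the sum in
Eq.~\eqref{eq:V} telescopes to at most $rB$. By Lemma~\ref{lem:mono}, its
negative terms have total size at most $B/2$. Hence $V\le(r+1)B$, which
contradicts Eq.~\eqref{eq:V}.

Some level $k\le K+r\le\sqrt\Lambda$ therefore has $\theta_s(k)>\theta_s(j)+B$.
Between times $s$ and $t$, the weight of level $j$ does not change and the
weight of level $k$ cannot decrease. By (P3) and Eq.~\eqref{eq:room},
$S(k)\le B/2$. It follows that
\begin{equation}
\theta_t(k)-\theta_t(j)\ge S(k)+B/2 .
\end{equation}
Since $n\ge\frac14\log_2(\Lambda/\ell^2)$, this is Eq.~\eqref{eq:main} with
$c=\delta/[8(r+2)]$. \qed

\subsection{A free-spin system}
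We now compute the error in a setting where the level itself is Markovian at
fixed weights. Time is continuous, and the weight of the occupied level grows at
a constant rate $\gamma$. There are $N_S=k_{\max}+1$ levels, with entropy
differences $\Delta_k=S(k)-S(k-1)\ge0$. Moves from $k$ to $k-1$ are proposed at
rate $q_k>0$, and the reverse moves at rate $q_ke^{\Delta_k}$. Both are accepted
by the Metropolis rule.

With exact weights, the walker crosses this edge at rate $q_k$ in both
directions. Its mean time for a round trip between the extreme levels is then
\begin{equation}\label{eq:tau}
\tau=N_S\sum_{k=1}^{k_{\max}}\frac1{q_k}.
\end{equation}

Our example is $N$ free spins in a field, each proposed for a flip at rate
$1/N$. The level is the number of spins opposed to the field, and we take
$k_{\max}=N/4$ with $N$ divisible by 4. Then $q_k=k/N$ and
$e^{\Delta_k}=(N-k+1)/k$.

We write $\varepsilon(k)=\theta(k)-S(k)$ for the error, and define
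\begin{gather}
v_k=\varepsilon(k)-\varepsilon(k-1),\qquad a_k=q_k/\gamma,\nonumber\\
\phi_k(v)=(1-e^{-v})\min(1,e^{v+\Delta_k}).
\end{gather}

\begin{theorem}\label{thm:free}
The level and the increments $v_k$ have a stationary law in which they are all
independent, the level is uniform, and $v_k$ has density
\begin{equation}\label{eq:rho}
\rho_k(v)\propto\exp\left[-a_k\int_0^v\phi_k(x)\,dx\right].
\end{equation}
Under this law the following hold, with absolute constants.
\begin{enumerate}
\item[(i)] If $\gamma\tau\le N_S$, then
\begin{equation}
\E\max_k[\varepsilon(k)-\varepsilon(0)]^2=O(\gamma\tau/N_S).
\end{equation}
\item[(ii)] For free spins with $\gamma\le1/4$, the total error
$X=\varepsilon(k_{\max})-\varepsilon(0)$ satisfies
\begin{align}
\E X&=\frac\Lambda2\ln[N(1+\Lambda)]+O(\Lambda),\label{eq:mean}\\
\operatorname{Var}X&=O(\Lambda^2+\Lambda\ln N).\label{eq:variance}
\end{align}
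\end{enumerate}
\end{theorem}

\begin{proof}
The verification of stationarity follows Refs.~\cite{tv,jlz}. The upward and
downward rates across edge $k$ are
\begin{equation}
U_k=q_k\min(e^{\Delta_k},e^{-v_k}),\quad D_k=q_k\min(1,e^{v_k+\Delta_k}),
\end{equation}
so that $D_k-U_k=q_k\phi_k(v_k)$. While the walker is at level $k$, $v_k$
increases and $v_{k+1}$ decreases at rate $\gamma$. For a density $\rho$ that
does not depend on the level, the stationarity equation at level $k$ is
\begin{equation}
\gamma(\partial_{k+1}-\partial_k)\rho+(U_k-D_k+D_{k+1}-U_{k+1})\rho=0,
\end{equation}
where $\partial_k=\partial/\partial v_k$ and terms for absent edges are omitted.
The product $\rho=\prod_k\rho_k$ solves it, because
$\gamma\partial_k\rho=-q_k\phi_k\rho$.

(i) The hypothesis implies that $a_k\ge1$ for every $k$. We drop the index $k$.
The function $\phi$ has the sign of $v$ and satisfies $|\phi|\ge1-e^{-|v|}$.
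Also $\phi=v+O(v^2)$ for $|v|\le1$, uniformly in $\Delta\ge0$. Integration by
parts gives
\begin{equation}
\E\phi=0,\qquad \E[v\phi]=\frac1a,\qquad \E[v^2|\phi|]=\frac2a\E|v| .
\end{equation}
The second identity shows that $\E\min(v^2,|v|)=O(1/a)$, and hence that
$\E|v|=O(1)$. The third then controls the region $|v|>1$, so that
$\E v^2=O(1/a)$.

For all $v$ we have $|v-\phi|\le O(v^2)+v\phi$. Thus
$|\E v|=|\E(v-\phi)|=O(1/a)$ as well. By Eq.~\eqref{eq:tau},
$\sum_k1/a_k=\gamma\tau/N_S\le1$. Doob's $L^2$ inequality for the centered
partial sums of the independent $v_k$ now proves (i).

(ii) Let $f$ be the right side of Eq.~\eqref{eq:rho}. For $v\ge-\Delta$ it
equals
\begin{equation}
f_0(v)=\exp[-a(e^{-v}+v-1)].
\end{equation}
Under the density proportional to $f_0$ on the whole line, $ae^{-v}$ has a gamma
distribution with shape $a$. The mean and variance of $v$ are then
$\ln a-\psi(a)$ and $\psi'(a)$, where $\psi$ is the digamma function. We use the
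standard estimates $0<\ln a-\psi(a)<1/a$, $\psi'(a)\le1/a+1/a^2$, and
\begin{equation}
\ln a-\psi(a)=\begin{cases}1/a+\ln a+O(1),&a\le1,\\
1/(2a)+O(a^{-2}),&a\ge1.\end{cases}
\end{equation}

Here $a_k=k/\Lambda$. If $\Lambda\ge1$, the levels $k\le\Lambda$ contribute
$\Lambda\ln\Lambda+O(\Lambda)$ to the mean, and the others contribute
$\frac\Lambda2\ln(N/\Lambda)+O(\Lambda)$. If $\Lambda<1$, the sum is
$\frac\Lambda2\ln N+O(\Lambda)$. Both cases agree with Eq.~\eqref{eq:mean}. The
second moments are at most $1/a_k+2/a_k^2$, and their sum obeys the bound in
Eq.~\eqref{eq:variance}.

It remains to replace $f_0$ by $f$. For $v<-\Delta$,
\begin{equation}
f_0(v)\le f(v)\le f(-\Delta)\,e^{-a(e^\Delta-1)(|v|-\Delta)} .
\end{equation}
Since $e^\Delta\ge3$ and $ae^\Delta\ge3/(4\gamma)$, we have
$a(e^\Delta-1)\ge1/(2\gamma)$ and $f(-\Delta)\le e^{-1/(5\gamma)}$. Also
$\int f_0\ge\int_0^\infty e^{-av^2/2}dv\ge a^{-1/2}$. For $p=0,1,2$, it follows
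that
\begin{equation}
\frac{\int|v|^p(f-f_0)}{\int f_0}
=O\!\left(\gamma e^{-1/(5\gamma)}a^{1/2}(1+\Delta)^p\right).
\end{equation}
The change in the mean of $v$, and any increase in its second moment, are
therefore at most a constant times
\begin{equation}
\gamma e^{-1/(5\gamma)}\big[a^{1/2}(1+\Delta)^2+a^{-1/2}\big].
\end{equation}
Finally, $a_k\le1/\gamma$ and $\Delta_k\le\ln(N/k)$, so both
$\sum_k(1+\Delta_k)^2$ and $\sum_ka_k^{-1/2}$ are $O(N)$. The corrections thus
sum to $O(\gamma N)$.
\end{proof}

For free spins $\tau/N_S\le N(1+\ln N)$, so Theorem~\ref{thm:free} locates the
threshold. If $\gamma N\ln N\to0$, the largest error in the stationary weights
tends to zero in probability. If $\gamma N\ln N\to\infty$, Chebyshev's
inequality shows that $X/\E X\to1$ in probability, and $X$ diverges. The error
is then a bias that dominates the fluctuations. A production run with these
weights favors the ground state over the top level by the factor $e^X$.

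When $\Lambda$ is at least a fixed power of $N$, Eq.~\eqref{eq:mean} is of order
$\Lambda\ln\Lambda$. This is also the order of the lower bound in
Theorem~\ref{thm:main} for runs of polynomial length.

The following comparison is heuristic. An Ising configuration with $i$ isolated
reversed spins loses one of them at rate $i/N$, just as free spins do. For the
three production runs of Ref.~\cite{source}, the leading term of
Eq.~\eqref{eq:mean} takes the values
\begin{center}
\begin{tabular}{cccl}
$L$&$\gamma_{\min}$&bias&reported outcome\\\hline
32&$10^{-4}$&0.36&converged\\
128&$10^{-4}$&8.7&3 of 8 runs stuck at low energy\\
128&$10^{-6}$&0.08&converged
\end{tabular}
\end{center}
The formula singles out the setting that failed, and it has the observed sign.

\section{Conclusion}
We have shown that no fixed final update factor makes WL followed by a
production run robust on large Ising lattices. A polynomial running time
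requires $\gamma_{\min}=O(\ln^2N/N)$, whatever flatness criterion is used. For
fixed $\gamma_{\min}$, the error left by a WL stage of polynomial length is at
least of order $N\ln N$, while a production run of $t$ moves can remove only
$\ln t$ of it. The same estimate shows that SAMC needs nearly cubic time in $N$
for every $t_0$.

Our Ising results are lower bounds, and we have not proved that
Eq.~\eqref{eq:necessary} is sufficient. Slow motion through the critical
region~\cite{dayal} may demand a still smaller update factor. The constants in
Theorem~\ref{thm:main} are too weak to give numerical predictions at $L=128$.
The theorem concerns entropy differences near the ground state. It does not
bound the heat capacity at a fixed temperature, and it does not cover energy
ranges that omit the lowest levels, or the dynamic update factor method of
Ref.~\cite{sad}, which resets weights.

In the solvable setting, the stationary weights are accurate when
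$\gamma\ll N_S/\tau$, and for free spins this scale is sharp. The schedule
$\gamma_t=N_S/t$ of $1/t$-WL meets this condition once the run is much longer
than a round trip. This suggests choosing $\gamma_{\min}$ from a measured
round-trip time before the weights are frozen.

\end{document}
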